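\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thm}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ve}{\varepsilon}
\newcommand{\e}{\mathrm{e}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fm}{\mathfrak{m}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Geo}{Geo}
\DeclareMathOperator{\CD}{CD}
\DeclareMathOperator{\RCD}{RCD}

\title{A variational approach to Bakry--Ledoux's\\ isoperimetric inequality on Finsler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the Gaussian isoperimetric inequality on possibly
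non-reversible Finsler manifolds with $\Ric_{\infty} \ge K>0$,
a theorem that Ohta obtained from the nonlinear heat semigroup.
We maximize a functional of two bounded functions.
By Kantorovich duality the maximizers are potentials of a quadratic transport problem,
and the convexity of the entropy along this single transport forces them to be constant.
The proof uses no heat flow, regularity theory or needle decomposition.
It also removes the uniform convexity, uniform smoothness and integrability assumptions
that were needed in the noncompact case.
\end{abstract}

\renewcommand{\contentsname}{{\large Contents}}
{\small
\tableofcontents
}

\section{Introduction}

The purpose of this note is to derive the sharp Gaussian isoperimetric inequality
on Finsler manifolds directly from the displacement convexity of the entropy.

For Gaussian measures the inequality is due to Borell \cite{Bor} and Sudakov--Tsirel'son \cite{SC}.
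Bakry and Ledoux \cite{BL}, building on a functional form found by Bobkov \cite{Bo},
extended it to linear diffusion semigroups of positive curvature,
and Ambrosio--Mondino \cite{AM} carried their argument over to $\RCD(K,\infty)$-spaces.
A second route is the needle decomposition of Klartag \cite{Kl} and Cavalletti--Mondino \cite{CM}.
It gives the sharp inequality for reversible Finsler metrics,
but its non-reversible version in \cite{Oneedle} loses the factor $\sup_{v \neq 0} F(v)/F(-v)$.

Ohta \cite{Osemi} proved the sharp inequality for non-reversible metrics
by developing the semigroup method in a nonlinear setting.
As far as we know, this has remained the only proof
(see the introduction of \cite{Kr} for a recent account).
It rests on the existence and regularity of the nonlinear heat flow,
its linearization and the adjoint of the linearization,
an improved Bochner inequality, and ergodicity.
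In the noncompact case it assumes that the uniform convexity and smoothness constants
$\mathsf{C}_F$ and $\mathsf{S}_F$ are finite,
and that certain second derivatives of solutions to the heat equation are square integrable.
We prove the theorem without these assumptions (Theorem~\ref{th:BL}).

\begin{thm}[Bakry--Ledoux's isoperimetric inequality]
If $(M,F,\fm)$ is forward or backward complete, $\Ric_{\infty} \ge K>0$ and $\fm(M)=1$, then
\[ \cI_{(M,F,\fm)}(\theta) \ge \cI_K(\theta):=\sqrt{K}\,\Phi'\big( \Phi^{-1}(\theta) \big)
 \qquad \text{for all}\ \theta \in [0,1]. \]
\end{thm}

Here $\cI_{(M,F,\fm)}$ is the isoperimetric profile (see Section~\ref{sc:BL}),
\[ \Phi(s):=\frac{1}{\sqrt{2\pi}} \int_{-\infty}^s \e^{-b^2/2} \,db, \]
and $\cI_K(0)=\cI_K(1):=0$.
Thus $\cI_K$ is the profile of the Gaussian measure of variance $1/K$ on $\R$, as in \cite{Osemi}.

Curvature enters our proof only through the condition $\CD(K,\infty)$
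of Sturm \cite{St} and Lott--Villani \cite{LV},
which was established for Finsler manifolds in \cite{Oint}.
Both earlier approaches in the Finsler setting also use this condition:
\cite{Osemi} to obtain ergodicity, and \cite{Oneedle} to control the needles.
We use no result of \cite{Osemi}.

The argument is as follows.
Rescale so that $K>1$, and fix $r>0$.
Up to a truncation of $\Phi$, we maximize
\[ \Phi^{-1}\bigg( \int_M \Phi(f) \,d\fm \bigg) +\Phi^{-1}\bigg( \int_M \Phi(g) \,d\fm \bigg)
 \quad \text{subject to} \quad
 f(x)+g(y) \le \frac{d^2(x,y)-r^2-\tau^2}{2\tau} \]
over the functions $f,g$ \emph{and} the parameter $\tau \in [\tau_0,r]$.
At a maximum, $f$ and $g$ are Kantorovich potentials between the probability measures
proportional to $\Phi'(f)\fm$ and $\Phi'(g)\fm$.
If $W$ is the Wasserstein distance between these measures,
then maximality in $\tau$ and the convexity of the entropy give, respectively,
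\[ W^2 \ge r^2-\tau^2, \qquad W^4 \le (r^2+\tau^2-2K\tau^2)W^2. \]
Since $K>1$, this forces $W=0$.
It follows that $f$ and $g$ are constant and that the maximum is at most $-r$.
Testing with two-valued functions gives the theorem.

Several of the ideas have a history.
Proving an inequality by showing that extremals are constant goes back at least to Rothaus \cite{Ro}.
The closest work in method that we know is that of Fontbona--Gozlan--Jabir \cite{FGJ},
who prove transport inequalities in this way,
with a Kantorovich potential appearing in the Euler--Lagrange equation.
Obtaining an optimal transport by varying a pair of conjugate functions
is the method of Gangbo \cite{Ga},
and we differentiate the entropy at the ends of a geodesic
as in the HWI inequality of Otto--Villani \cite{OV}.
The functional comes from Ehrhard's use of subgraphs in one more dimension \cite{Eh},
which also underlies Bobkov's inequality (see Remark~\ref{rm:cost}).
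What appears to be new is this particular variational problem,
in which the free parameter $\tau$ allows the quadratic cost to detect the sharp profile.

Section~\ref{sc:prel} fixes notation and states the results that we quote.
Section~\ref{sc:BL} contains the proof.

\section{Geometry and optimal transport on Finsler manifolds}\label{sc:prel}

In what follows, $(M,F)$ is a connected $\cC^{\infty}$-Finsler manifold
of dimension at least $2$, without boundary,
and $\fm$ is a positive $\cC^{\infty}$-measure with $\fm(M)=1$.
General references are \cite{BCS,Obook} for Finsler geometry and \cite{Vi} for optimal transport.

\subsection{Finsler manifolds}

The distance $d(x,y)$ is the infimum of the $F$-lengths of curves from $x$ to $y$.
It satisfies the triangle inequality but need not be symmetric.
In a chart it is locally comparable with the Euclidean distance.
Geodesics have constant speed and solve a second order ordinary differential equation,
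so a geodesic defined on $[0,1]$ extends to a slightly larger open interval.

Let $\Geo(M)$ be the space of minimal geodesics $\eta:[0,1] \to M$ with the uniform topology,
and put $\ell=\ell(\eta):=d(\eta(0),\eta(1))$.
If $(M,F)$ is forward complete,
then the minimal geodesics with both endpoints in a given compact set
form a compact subset of $\Geo(M)$.
Backward completeness means forward completeness of the reverse structure $v \mapsto F(-v)$.

\subsection{Kantorovich duality}

For $\mu_0,\mu_1$ in the set $\cP(M)$ of Borel probability measures,
let $W_2^2(\mu_0,\mu_1) \in [0,\infty]$ be the infimum of $\int d^2(x,y) \,\pi(dxdy)$
over the couplings $\pi$ of $\mu_0$ and $\mu_1$.
The next theorem holds for any nonnegative continuous cost on a Polish space,
so the asymmetry of $d$ is harmless (\cite[Theorems~4.1, 5.10(i)]{Vi}).

\begin{theorem}[Kantorovich duality]\label{th:dual}
The infimum defining $W_2^2(\mu_0,\mu_1)$ is attained, and
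\[ W_2^2(\mu_0,\mu_1)=\sup\bigg\{ \int_M f \,d\mu_0 +\int_M g \,d\mu_1 \bigg\}, \]
where $f,g$ range over the bounded Borel functions with $f(x)+g(y) \le d^2(x,y)$ for all $x,y \in M$.
\end{theorem}

\subsection{Weighted Ricci curvature and entropy}

Extend a nonzero vector $v$ to a local vector field $V$ whose integral curves are geodesics,
and let $g_V$ be the Riemannian metric given by the fiberwise Hessian of $F^2/2$ at $V$.
Writing $\fm=\e^{-\psi}\vol_{g_V}$, one defines
$\Ric_{\infty}(v):=\Ric_{g_V}(v)+(\psi \circ \eta)''(0)$,
where $\eta$ is the geodesic with $\dot{\eta}(0)=v$.
The bound $\Ric_{\infty} \ge K$ means that $\Ric_{\infty}(v) \ge KF^2(v)$ for all $v$.
It is preserved by reversing $F$,
and it becomes $\Ric_{\infty} \ge K/\lambda^2$ when $F$ is replaced with $\lambda F$.

The \emph{relative entropy} of $\mu \in \cP(M)$ is $\Ent(\mu):=\int_M \rho \log \rho \,d\fm$
if $\mu=\rho\fm$, and is $\infty$ if $\mu$ is not absolutely continuous.
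It is lower semicontinuous under weak convergence.
By Jensen's inequality,
\begin{equation}\label{eq:Jensen}
\Ent(\mu) \ge \int_M \log \rho_0 \,d\mu
\end{equation}
for every $\mu \in \cP(M)$ and every bounded probability density $\rho_0$.
Our only geometric input is the following part of \cite[Theorem~1.2]{Oint}.

\begin{theorem}[Displacement convexity]\label{th:CD}
Let $(M,F,\fm)$ be forward complete with $\Ric_{\infty} \ge K$,
and let $\mu_0,\mu_1 \in \cP(M)$ have bounded densities and compact supports.
Then there is a probability measure $\Pi$ on $\Geo(M)$
under which $\eta(0)$ and $\eta(1)$ have the laws $\mu_0$ and $\mu_1$,
such that $\int \ell^2 \,d\Pi=W_2^2(\mu_0,\mu_1)$
and the law $\mu_t$ of $\eta(t)$ satisfies
\begin{equation}\label{eq:CD}
\Ent(\mu_t) \le (1-t)\Ent(\mu_0)+t\Ent(\mu_1)-\frac{K}{2}t(1-t)W_2^2(\mu_0,\mu_1)
\end{equation}
for all $t \in [0,1]$.
\end{theorem}

In \cite{Oint} the interpolation is written as $\mu_t=(T_t)_{\sharp}\mu_0$,
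and $\Pi$ is the image of $\mu_0$ under $x \mapsto (T_t(x))_{t \in [0,1]}$.
The restriction on the supports is removed by a routine approximation.

\begin{lemma}\label{lm:CD}
In Theorem~$\ref{th:CD}$, compactness of the supports can be replaced with $W_2(\mu_0,\mu_1)<\infty$.
\end{lemma}

\begin{proof}
Take an optimal coupling $\pi$ and compact sets $C_k$ increasing to $M$.
The normalized restrictions of $\pi$ to $C_k \times C_k$ are optimal (\cite[Theorem~4.6]{Vi}).
Their marginals $\mu_i^k$ ($i=0,1$) have uniformly bounded densities
converging almost everywhere to that of $\mu_i$.
Hence $\Ent(\mu_i^k) \to \Ent(\mu_i)$ and $W_2(\mu_0^k,\mu_1^k) \to W_2(\mu_0,\mu_1)$.
The measures $\Pi_k$ given by Theorem~\ref{th:CD} are tight, since the laws of their endpoints are.
Any weak limit point has the required properties,
by the lower semicontinuity of $\int \ell^2 \,d\Pi$ and of $\Ent$.
\end{proof}

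\section{Bakry--Ledoux's isoperimetric inequality}\label{sc:BL}

For a Borel set $A \subset M$ and $\ve>0$, put
\[ B^+(A,\ve):=\Big\{ y \in M \,\Big|\, \inf_{x \in A}d(x,y)<\ve \Big\}, \qquad
 \fm^+(A):=\liminf_{\ve \downarrow 0} \frac{\fm(B^+(A,\ve))-\fm(A)}{\ve}. \]
The \emph{isoperimetric profile} $\cI_{(M,F,\fm)}(\theta)$
is the infimum of $\fm^+(A)$ over the Borel sets $A$ with $\fm(A)=\theta$.
We prove the theorem of the introduction together with its integrated form.

\begin{theorem}[Bakry--Ledoux's isoperimetric inequality]\label{th:BL}
Let $(M,F,\fm)$ be forward or backward complete, with $\Ric_{\infty} \ge K>0$ and $\fm(M)=1$.
Then every Borel set $A$ with $\fm(A)=\theta \in (0,1)$ satisfies
\begin{equation}\label{eq:nbhd}
\fm\big( B^+(A,\ve) \big) \ge \Phi\big( \Phi^{-1}(\theta)+\sqrt{K}\ve \big)
 \qquad \text{for all}\ \ve>0.
\end{equation}
In particular, $\cI_{(M,F,\fm)}(\theta) \ge \cI_K(\theta)$ for all $\theta \in [0,1]$.
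\end{theorem}

\subsection{Key estimate}

Fix $R>0$ and $0<\tau_0 \le r$.
To keep the maximizers bounded, we truncate $\Phi$ as
\[ \Phi_R(s):=\int_{-\infty}^s \chi(b)\Phi'(b) \,db, \qquad
 \chi(b):=\min\big\{ 1,\max\{R-b,0\} \big\}. \]
The cutoff $\chi$ is non-increasing.
The function $\Phi_R$ is $\cC^1$, has positive derivative on $(-\infty,R)$,
and is constant on $[R,\infty)$.
Moreover, $0<\Phi_R \le \Phi$ and $\Phi_R(R) \ge \Phi(R-1)$.
For bounded Borel functions $f,g$ on $M$, define
\[ S(f,g):=\Phi^{-1}\bigg( \int_M \Phi_R(f) \,d\fm \bigg)
 +\Phi^{-1}\bigg( \int_M \Phi_R(g) \,d\fm \bigg). \]
We call $(f,g,\tau)$ \emph{admissible} if $\tau \in [\tau_0,r]$ and
\[ f(x)+g(y) \le c_{\tau}(x,y):=\frac{d^2(x,y)-r^2-\tau^2}{2\tau}
 \qquad \text{for all}\ x,y \in M. \]
For $\tau \in [\tau_0,r]$ we have $c_{\tau}(x,x) \le -r$ and $c_{\tau} \ge -a$,
where $a:=(r^2+\tau_0^2)/(2\tau_0)$.

\begin{theorem}\label{th:key}
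If $(M,F,\fm)$ is forward complete, $\Ric_{\infty} \ge K>1$ and $\fm(M)=1$,
then $S(f,g) \le -r$ for every admissible triple $(f,g,\tau)$.
\end{theorem}

\begin{proof}
\emph{Step 1: A maximizer exists.}
Given an admissible triple, replace $f$ with $\min\{f,R\}$,
and then redefine $g$ and $f$, in this order, by
\[ g(y):=\inf_{x \in M} \min\{ R,c_{\tau}(x,y)-f(x) \}, \qquad
 f(x):=\inf_{y \in M} \min\{ R,c_{\tau}(x,y)-g(y) \}. \]
These changes preserve admissibility and do not decrease $S$.
The new functions take values in $[-a-R,R]$.
Each of the minima above is a non-decreasing function of $d(x,y)$
that equals $R$ once $d(x,y) \ge D:=\sqrt{2r(2R+a)}$,
so its slope is at most $L:=D/\tau_0$.
The triangle inequality then gives
\begin{equation}\label{eq:Lip}
f(x)-f(y) \le Ld(x,y), \qquad g(y)-g(x) \le Ld(x,y) \qquad \text{for all}\ x,y \in M.
\end{equation}
By the Arzel\`a--Ascoli theorem and dominated convergence,
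$S$ attains its maximum at an admissible triple $(f,g,\tau)$
such that $f,g$ take values in $[-a-R,R]$ and satisfy \eqref{eq:Lip}.
We fix this triple for the rest of the proof.
\medskip

\emph{Step 2: The maximizer is a pair of Kantorovich potentials.}
Since $c_{\tau}$ is a concave function of $1/\tau$,
the admissible triples form a convex set in the variables $(f,g,1/\tau)$.
Differentiating $S$ along the segment towards any admissible $(\tilde{f},\tilde{g},\tilde{\tau})$,
we obtain
\begin{equation}\label{eq:EL}
\int_M (\tilde{f}-f)\rho_0 \,d\fm +\int_M (\tilde{g}-g)\rho_1 \,d\fm \le 0, \qquad
 \rho_0:=\alpha_0 \Phi_R'(f), \quad \rho_1:=\alpha_1 \Phi_R'(g),
\end{equation}
with constants $\alpha_0,\alpha_1>0$ independent of $(\tilde{f},\tilde{g},\tilde{\tau})$.
The choices $(f \pm 1,g \mp 1,\tau)$ show that $\rho_0$ and $\rho_1$ have the same integral.
This integral is positive, because $f+g \le -r$ implies $\rho_0+\rho_1>0$ everywhere.
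Multiplying $\alpha_0$ and $\alpha_1$ by a common factor,
we may assume that $\mu_0:=\rho_0 \fm$ and $\mu_1:=\rho_1 \fm$ are probability measures.

Put $W:=W_2(\mu_0,\mu_1)$.
Take the supremum over $\tilde{f},\tilde{g}$ in \eqref{eq:EL}.
By Theorem~\ref{th:dual}, for every $\tilde{\tau} \in [\tau_0,r]$,
\begin{equation}\label{eq:dual}
\frac{W^2-r^2-\tilde{\tau}^2}{2\tilde{\tau}}
 \le \int_M f \,d\mu_0 +\int_M g \,d\mu_1
 \le \frac{W^2-r^2-\tau^2}{2\tau}.
\end{equation}
In particular $W<\infty$, and Lemma~\ref{lm:CD} provides a measure $\Pi$ for $\mu_0$ and $\mu_1$.
Taking $\tilde{\tau}=\tau$ shows that the second inequality in \eqref{eq:dual} is an equality.
Together with admissibility, this gives
\begin{equation}\label{eq:contact}
f\big( \eta(0) \big)+g\big( \eta(1) \big)=c_{\tau}\big( \eta(0),\eta(1) \big)
 =\frac{\ell^2-r^2-\tau^2}{2\tau} \qquad \text{for $\Pi$-almost every}\ \eta.
\end{equation}
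Furthermore, the left-hand side of \eqref{eq:dual} is maximal at $\tilde{\tau}=\tau$.
If $\tau<r$, its derivative there is nonpositive, that is,
\begin{equation}\label{eq:lower}
W^2 \ge r^2-\tau^2.
\end{equation}
If $\tau=r$, then \eqref{eq:lower} is trivial.
\medskip

\emph{Step 3: The transport is trivial.}
By \eqref{eq:Lip} and Rademacher's theorem,
$f$ is differentiable at $\eta(0)$ for $\Pi$-almost every $\eta$.
Take such an $\eta$ that also satisfies \eqref{eq:contact} and $\rho_0(\eta(0))>0$,
extend it slightly beyond $[0,1]$, and write $f_t:=f(\eta(t))$.
For $t \in [0,1]$, and also for small negative $t$, we have $d(\eta(t),\eta(1)) \le (1-t)\ell$.
Hence
\[ f_t-f_0 \le c_{\tau}\big( \eta(t),\eta(1) \big)-c_{\tau}\big( \eta(0),\eta(1) \big)
 \le \frac{(1-t)^2-1}{2\tau}\ell^2, \]
with equality at $t=0$.
It follows from this and \eqref{eq:Lip} that
\begin{equation}\label{eq:slope}
\frac{df_t}{dt}\Big|_{t=0}=-\frac{\ell^2}{\tau}, \qquad
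 0 \le f_0-f_t \le L\ell t \quad \text{for}\ t \in [0,1].
\end{equation}
Recall that $\rho_0$ is a constant multiple of $\chi(f)\e^{-f^2/2}$.
Since $\chi(f_t) \ge \chi(f_0)$ by \eqref{eq:slope}, the inequality \eqref{eq:Jensen} yields
\[ \Ent(\mu_t)-\Ent(\mu_0)
 \ge \int \log\frac{\rho_0(\eta(t))}{\rho_0(\eta(0))} \,d\Pi
 \ge \int \frac{f_0^2-f_t^2}{2} \,d\Pi. \]
Combine this with \eqref{eq:CD}, divide by $t$ and let $t \downarrow 0$.
By \eqref{eq:slope} and dominated convergence,
\[ \frac{1}{\tau} \int f\big( \eta(0) \big) \ell^2 \,d\Pi
 \le \Ent(\mu_1)-\Ent(\mu_0)-\frac{K}{2}W^2. \]
The same argument applies to $g(\eta(1-t))$, $\rho_1$ and $\mu_{1-t}$.
It uses $d(\eta(0),\eta(1-t)) \le (1-t)\ell$ and the second inequality in \eqref{eq:Lip},
so distances are still measured in the direction of $\eta$.
The result is
\[ \frac{1}{\tau} \int g\big( \eta(1) \big) \ell^2 \,d\Pi
 \le \Ent(\mu_0)-\Ent(\mu_1)-\frac{K}{2}W^2. \]
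Adding the two inequalities and inserting \eqref{eq:contact}, we find
\[ \int (\ell^2-r^2-\tau^2)\ell^2 \,d\Pi \le -2K\tau^2 W^2. \]
Since $\int \ell^2 \,d\Pi=W^2$, the Cauchy--Schwarz inequality and \eqref{eq:lower} now give
\[ W^4 \le \int \ell^4 \,d\Pi \le (r^2+\tau^2-2K\tau^2)W^2 \le W^4-2(K-1)\tau^2 W^2. \]
As $K>1$, we conclude that $W=0$.
\medskip

\emph{Step 4: The maximizer is constant.}
We have $\tau=r$ by \eqref{eq:lower}, and $\Pi$ is concentrated on constant curves.
By \eqref{eq:contact} and continuity,
$f+g=-r$ on the nonempty open set $U:=\{\rho_0>0\}=\{f<R\}$.
Admissibility then shows that
\[ f(x)-f(y)=f(x)+g(y)+r \le \frac{d^2(x,y)}{2r} \qquad \text{for all}\ x,y \in U. \]
Exchanging $x$ and $y$, we see that $df=0$ at every point of $U$.
Each level set $\{f=b\}$ with $b<R$ is therefore open and closed.
Since $M$ is connected, $f \equiv b$ for some $b<R$, and then $g \equiv -r-b$.
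Finally, $\Phi_R \le \Phi$ gives $S(f,g) \le b+(-r-b)=-r$.
\end{proof}

\begin{remark}[Origin of the costs $c_{\tau}$]\label{rm:cost}
When $d(x,y)<r$, we have $\sup_{\tau>0}c_{\tau}(x,y)=-\sqrt{r^2-d^2(x,y)}$.
Admissibility thus implies that the distance in $M \times \R$
from the subgraph of $f$ to the epigraph of $-g$ is at least $r$.
These sets have measures $\int_M \Phi(f) \,d\fm$ and $\int_M \Phi(g) \,d\fm$
for the product of $\fm$ and the standard Gaussian measure.
The proof replaces the semicircle with its tangent parabolas, to which Theorem~\ref{th:CD} applies,
and lets the maximization select the parabola.
\end{remark}

\subsection{Proof of Theorem~\ref{th:BL}}

\begin{proof}
We claim that, for Borel sets $A,B$ of positive measure
with $\delta:=\inf_{x \in A,\, y \in B}d(x,y)>0$,
\begin{equation}\label{eq:AB}
\Phi^{-1}\big( \fm(A) \big)+\Phi^{-1}\big( \fm(B) \big) \le -\sqrt{K}\delta.
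\end{equation}
Reversing $F$ only exchanges the roles of $A$ and $B$, so we may assume forward completeness.
By considering $\lambda F$ and letting $\lambda \uparrow \sqrt{K}$,
it suffices to bound the left-hand side by $-\delta$ when $K>1$.

Let $r \in (0,\delta)$ and $R>0$,
and choose $\tau_0 \in (0,r]$ so small that $\delta^2-r^2-\tau_0^2 \ge 4R\tau_0$.
Put $f:=R$ on $A$ and $g:=R$ on $B$, and let both functions equal $-a-R$ elsewhere.
Then $f(x)+g(y)=2R \le c_{\tau_0}(x,y)$ on $A \times B$,
and $f(x)+g(y) \le -a \le c_{\tau_0}(x,y)$ outside $A \times B$.
Thus $(f,g,\tau_0)$ is admissible, and Theorem~\ref{th:key} gives
\[ \Phi^{-1}\big( \Phi(R-1)\fm(A) \big)+\Phi^{-1}\big( \Phi(R-1)\fm(B) \big) \le S(f,g) \le -r. \]
Letting $R \to \infty$ and $r \uparrow \delta$ proves the claim.

Now let $\fm(A)=\theta \in (0,1)$ and $B:=M \setminus B^+(A,\ve)$.
If $\fm(B)=0$, then \eqref{eq:nbhd} is trivial.
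Otherwise it follows from \eqref{eq:AB},
since $\delta \ge \ve$ and $\Phi^{-1}(1-p)=-\Phi^{-1}(p)$.
Subtracting $\theta$ from both sides of \eqref{eq:nbhd}, dividing by $\ve$ and letting $\ve \downarrow 0$,
we obtain
\[ \fm^+(A) \ge \sqrt{K}\,\Phi'\big( \Phi^{-1}(\theta) \big)=\cI_K(\theta). \]
For $\theta \in \{0,1\}$ we have $\cI_K(\theta)=0$, and there is nothing to prove.
\end{proof}

\renewcommand{\refname}{{\large References}}
\end{document}
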